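\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate,combelow,hyperref}

\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Eu}{\mathcal{E}}
\newcommand{\Sp}{\mathcal{X}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ws}{\widetilde{\sigma}}

\begin{document}
\title[A direct proof of the normal form around Poisson transversals]{A direct proof of the normal form theorem around Poisson transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the normal form theorem of Frejlich and M\u{a}rcu\cb{t} around Poisson transversals. In an ordinary tubular neighborhood, a system of linear equations defines a path of Poisson structures from any prescribed local model to the given structure, and one explicit vector field trivializes this path. The version of the theorem for Poisson sprays is a case in which this vector field is zero. The same computation proves the equivariant Weinstein splitting theorem.
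\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An embedded submanifold $X$ of a Poisson manifold $(M,\pi)$ is a \emph{Poisson transversal} if its intersection with every symplectic leaf is transverse and symplectic. Examples are the symplectic submanifolds of Weinstein's neighborhood theorem \cite{We71} and the small slices to a leaf in his splitting theorem \cite{We83}. Frejlich and M\u{a}rcu\cb{t} \cite{FM17} unified these two results by showing that the values of $\pi$ along $X$ determine $\pi$ around $X$, up to isomorphism. The purpose of this note is to simplify the proof.

Along $X$, the bivector $\pi$ is the sum of
\begin{itemize}
\item a Poisson structure $\pi_X$ on $X$, and
\item a nondegenerate 2-form $w_X$ on the fibres of the conormal bundle $N^*X$.
\end{itemize}
Extend $\sigma:=-w_X$ to a closed 2-form $\ws$ around the zero section of $N^*X$. The \emph{local model} $\pi(\ws)$ is obtained by pulling the leaves of $\pi_X$ and their symplectic forms back to $N^*X$, and adding $\ws$.

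\begin{theorem1}[\cite{FM17}]
For every Poisson transversal $X\subset(M,\pi)$ and every closed extension $\ws$ of $\sigma$, there is a Poisson diffeomorphism between neighborhoods of $X$ in $(N^*X,\pi(\ws))$ and in $(M,\pi)$.
\end{theorem1}

A more detailed version in \cite{FM17} says that every Poisson spray provides both an extension and an explicit diffeomorphism. We prove that version as well.

Several proofs are known. The original one restricts a dual pair built from the symplectic realization of Crainic and M\u{a}rcu\cb{t} \cite{CM11}. In \cite{FM18} this dual pair is obtained more conceptually, by Dirac geometry. The shortest proof known to us is that of Bursztyn, Lima and Meinrenken \cite{BLM} (see also \cite[Section 3]{Me18}, and \cite{BBLM} for a version on the deformation space). They construct a 1-form whose image under $\pi^\sharp$ is an Euler-like vector field, linearize this vector field by a Moser-type flow, and then integrate the associated infinitesimal automorphism of $TM\oplus T^*M$. All these proofs first build a tubular neighborhood adapted to the leaves of $\pi$, which comes with one particular extension. Reaching a prescribed extension then takes the relative Poincar\'e lemma and a further Moser argument.

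We start instead from an ordinary tubular neighborhood and the prescribed extension. Let $m_t$ be fibrewise multiplication by $t$, and let $\Eu$ be the Euler vector field. The gauge transforms
\[
\pi_t:=(m_t^*\pi)^{\ws-m_t^*\ws},\qquad 0<t\le1,
\]
extend smoothly to $t=0$, with $\pi_0=\pi(\ws)$ and $\pi_1=\pi$, and the flow of
\[
Y_t:=\frac{\pi_t^\sharp-\pi_0^\sharp}{t}\,(\iota_{\Eu}\ws)
\]
carries $\pi_0$ to $\pi_t$. Verifying these two assertions is the whole proof of Theorem 1. It uses one linear system, one differentiation and one flow. No symplectic realization, linearization theorem, Courant automorphism or Poincar\'e lemma is needed.

The argument is canonical, and it can be run around a single point of $X$. It therefore also gives the second theorem of \cite{FM17}, first proved under a tameness hypothesis by Miranda and Zung \cite{MZ}. The equivariant trivialization of symplectic vector bundles used in \cite{FM17} is not required.

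\begin{theorem2}[\cite{FM17}]
Let a compact Lie group $G$ act on $(M,\pi)$ by Poisson diffeomorphisms, fixing a point $x$. Then $x$ is the origin of a chart $(p,q,y)\in\mathbb{R}^{2n}\times\mathbb{R}^m$ in which $G$ acts by a direct sum of representations on the two factors, and
\[
\pi=\sum_{i=1}^n\frac{\partial}{\partial q_i}\wedge\frac{\partial}{\partial p_i}+\frac12\sum_{j,k=1}^m\varpi_{jk}(y)\frac{\partial}{\partial y_j}\wedge\frac{\partial}{\partial y_k},\qquad \varpi_{jk}(0)=0.
\]
\end{theorem2}

The ingredients of the argument have precedents. The path method is Moser's \cite{Mo}; for gauge transformations of Poisson structures it appears in \cite{AM,FM17}. Paths obtained by rescaling and correcting by a 2-form are used around symplectic leaves in \cite{CM12}, and around transversals, as paths of Dirac structures, in \cite{BLM}. Dividing by $t$ a vector field that vanishes at $t=0$ is the mechanism behind the linearization of Euler-like vector fields in \cite{BLM,HH,BBLM}. What we add is the choice of the correction $\ws-m_t^*\ws$. It keeps the path Poisson down to $t=0$, so that the path itself supplies the vector field which trivializes it.

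\section{Poisson transversals and gauge transformations}

We write $\pi^\sharp\xi=\pi(\xi,\cdot)$ for bivectors and $B^\flat v=\iota_vB$ for 2-forms. A nondegenerate bivector and a 2-form are called inverse to each other if these maps are.

Let $X\subset(M,\pi)$ be a submanifold, and let $L$ be the leaf through $x\in X$. Then $X$ is transverse to $L$ at $x$ exactly when $\pi^\sharp$ is injective on $N_x^*X$. Moreover, $\pi^\sharp(N_x^*X)$ is the symplectic orthogonal of $T_xX\cap T_xL$ in $T_xL$. Hence $X$ is a Poisson transversal if and only if
\begin{equation}\label{eq:transversal}
TM|_X=TX\oplus NX,\qquad\text{where } NX:=\pi^\sharp(N^*X).
\end{equation}
In that case $\pi$ pairs $N^*X$ trivially with the annihilator of $NX$, so
\[
\pi|_X=\pi_X+w_X,\qquad \pi_X\in\Gamma(\wedge^2TX),\quad w_X\in\Gamma(\wedge^2NX),
\]
with $w_X$ nondegenerate. In particular, for $\xi\in T^*M|_X$,
\begin{equation}\label{eq:tangent}
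\pi^\sharp\xi\in TX\iff \xi|_{NX}=0,\qquad\text{and then }\ \pi^\sharp\xi=\pi_X^\sharp(\xi|_{TX}).
\end{equation}
The isomorphism $\pi^\sharp:N^*X\to NX$ pulls $w_X^{-1}$ back to $\sigma=-w_X$, because
\begin{equation}\label{eq:sigma}
w_X^{-1}(\pi^\sharp\xi_1,\pi^\sharp\xi_2)=\xi_1(\pi^\sharp\xi_2)=-w_X(\xi_1,\xi_2),\qquad \xi_1,\xi_2\in N^*_xX.
\end{equation}

Let $B$ be a 2-form such that $\id+B^\flat\pi^\sharp$ is invertible. The \emph{gauge transform} \cite{SW} of $\pi$ by $B$ is the bivector $\pi^B$ given by
\begin{equation}\label{eq:gauge}
(\pi^B)^\sharp=\pi^\sharp(\id+B^\flat\pi^\sharp)^{-1}.
\end{equation}
Its graph in $TM\oplus T^*M$ is the image of the graph of $\pi$ under $v+\xi\mapsto v+\xi+\iota_vB$. So gauge transformations compose additively and are natural under diffeomorphisms.

The Jacobi identity will enter only through the following two standard facts.

\begin{lemma}\label{lem:standard}
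Let $\pi$ be a Poisson structure.
\begin{enumerate}[(a)]
\item For every 1-form $\alpha$, we have $(\Lie_{\pi^\sharp\alpha}\pi)^\sharp=-\pi^\sharp(d\alpha)^\flat\pi^\sharp$.
\item If $B$ is closed, then $\pi^B$ is Poisson wherever it is defined.
\end{enumerate}
\end{lemma}

\begin{proof}
A bivector $\pi$ is Poisson if and only if, for all 1-forms $\alpha$ and $\beta$,
\begin{equation}\label{eq:jacobi}
[u,v]=\pi^\sharp(\Lie_u\beta-\iota_vd\alpha),\qquad\text{where } u=\pi^\sharp\alpha,\ v=\pi^\sharp\beta.
\end{equation}
Indeed, the difference of the two sides is tensorial, and on exact forms \eqref{eq:jacobi} is the Jacobi identity. Since $(\Lie_u\pi)^\sharp\beta=[u,v]-\pi^\sharp\Lie_u\beta$, this gives (a). For (b), replace $\alpha,\beta$ by $\alpha+\iota_uB$, $\beta+\iota_vB$, which $(\pi^B)^\sharp$ sends to $u,v$. As $dB=0$, the form $\Lie_u\beta-\iota_vd\alpha$ changes by $\Lie_u\iota_vB-\iota_v\Lie_uB=\iota_{[u,v]}B$. Thus \eqref{eq:jacobi} holds for $\pi^B$.
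\end{proof}

\section{The local model}

Let $p:E\to X$ be a vector bundle over $(X,\pi_X)$. We identify $X$ with the zero section, so that $TE|_X=TX\oplus E$. For a closed 2-form $\omega$ defined around $X$ in $E$, put
\begin{equation}\label{eq:model}
L(\omega):=\{\,v+p^*\zeta+\iota_v\omega\ :\ v\in TE,\ \zeta\in T^*X,\ p_*v=\pi_X^\sharp\zeta\,\}\subset TE\oplus T^*E.
\end{equation}
In the language of Dirac geometry, this is the pullback of the graph of $\pi_X$ along $p$, gauge transformed by $\omega$. Where $L(\omega)$ is the graph of a bivector, we denote that bivector by $\pi(\omega)$.

\begin{definition}[\cite{FM17}]
Let $X\subset(M,\pi)$ be a Poisson transversal. A \emph{closed extension} of $\sigma$ is a closed 2-form $\ws$ around $X$ in $N^*X$ whose value on $T(N^*X)|_X=TX\oplus N^*X$ is $0\oplus\sigma$. The corresponding \emph{local model} is $\pi(\ws)$.
\end{definition}

That closed extensions exist, and that $\pi(\ws)$ is defined and Poisson around $X$, will both come out of the proofs below.

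\section{The normal form theorem}

We first compare $\pi$ with the model when both live on the same vector bundle. Recall that $m_t(e)=te$, and that $\Eu_e=\frac{d}{ds}\big|_{s=1}se$. The subset $S$ in the next statement will be all of $X$ for Theorem 1, and a point for Theorem 2.

\begin{proposition}\label{prop:main}
Let $\pi$ be a Poisson structure and $\omega$ a closed 2-form, both defined around the zero section of a vector bundle $p:E\to X$. Suppose that $X$ is a Poisson transversal for $\pi$, that $\omega$ pulls back to zero on $X$, and that at all points $x$ of a subset $S\subset X$
\begin{equation}\label{eq:hyp}
N_xX=E_x,\qquad \omega_x=0\oplus w_{X,x}^{-1}.
\end{equation}
Then:
\begin{enumerate}[(a)]
\item $\pi(\omega)$ is defined and Poisson around $S$.
\item There is a diffeomorphism $\varphi$ between open neighborhoods of $S$, equal to the identity to first order at the points of $S$, such that $\varphi^*\pi=\pi(\omega)$. It commutes with all vector bundle automorphisms that preserve $\pi$ and $\omega$.
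\item If $\pi^\sharp(\iota_\Eu\omega)=\Eu$, then $\pi=\pi(\omega)$ around $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $O$ be the set of $e\in E$ such that $\pi$ and $\omega$ are defined at $te$ for all $t\in[0,1]$. This is an open neighborhood of $X$. On it, put
\[
B_t:=\omega-m_t^*\omega,\qquad \alpha:=\iota_\Eu\omega.
\]
Note that $B_1=0$ and $B_0=\omega$.

\smallskip
\noindent\underline{Step 1: the path}. For $t\in[0,1]$, $e\in O$ and $\eta\in T_e^*E$, consider the linear system
\begin{equation}\label{eq:system}
(m_t)_*v=\pi^\sharp\xi,\qquad m_t^*\xi+\iota_vB_t=\eta,
\end{equation}
in the unknowns $v\in T_eE$ and $\xi\in T^*_{te}E$. It has as many equations as unknowns, and its coefficients are smooth in $(t,e)\in[0,1]\times O$.

Let $e=x\in S$. Mark components along $T_xX$ and $E_x$ by one and two primes. By \eqref{eq:hyp}, we have $B_t=(1-t^2)\omega$ at $x$, and the system is equivalent to
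\[
v'=\pi_X^\sharp\xi',\qquad t\,\iota_{v''}\omega=\xi'',\qquad \xi'=\eta',\qquad t\xi''+(1-t^2)\iota_{v''}\omega=\eta''.
\]
By the second equation, the last one reduces to $\iota_{v''}\omega=\eta''$. So for every $t$ there is exactly one solution, and it has $v=\pi^\sharp\eta$.

Let $U$ be the set of $e\in O$ such that the system at $(t,se)$ is uniquely solvable for all $s,t\in[0,1]$. It contains $S$, it is stable under $m_s$ for $s\in[0,1]$, and it is open because $[0,1]^2$ is compact. On $U$ define
\[
\pi_t^\sharp\eta:=v.
\]
This map is skew-symmetric, since $\eta(v)=\xi(\pi^\sharp\xi)+B_t(v,v)=0$. We obtain a family of bivectors $\pi_t$ which is smooth on $[0,1]\times U$ and equal to $\pi$ at the points of $S$.

For $t>0$, put $\zeta=m_t^*\xi$. Then \eqref{eq:system} reads $v=(m_t^*\pi)^\sharp\zeta$ and $\eta=\zeta+\iota_vB_t$, so
\begin{equation}\label{eq:path}
\pi_t=(m_t^*\pi)^{B_t}.
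\end{equation}
Hence $\pi_1=\pi$, and $\pi_t$ is Poisson by Lemma \ref{lem:standard}(b). By continuity, so is $\pi_0$.

For $t=0$, put $\zeta=\xi|_{TX}$. By \eqref{eq:tangent}, the system says that $\xi|_{NX}=0$, $p_*v=\pi_X^\sharp\zeta$ and $\eta=p^*\zeta+\iota_v\omega$. So the graph of $\pi_0$ is $L(\omega)$, that is, $\pi_0=\pi(\omega)$. This proves (a).

\smallskip
\noindent\underline{Step 2: its derivative}. For $s,t\in(0,1]$ we have $B_{st}=m_s^*B_t+B_s$, so \eqref{eq:path} gives
\[
\pi_{st}=(m_s^*\pi_t)^{B_s}.
\]
Differentiate at $s=1$ using \eqref{eq:gauge}. There $B_s$ vanishes and has derivative $-\Lie_\Eu\omega=-d\alpha$. We get
\[
t\,\dot\pi_t^\sharp=(\Lie_\Eu\pi_t)^\sharp+\pi_t^\sharp(d\alpha)^\flat\pi_t^\sharp,
\]
which by Lemma \ref{lem:standard}(a) means that
\begin{equation}\label{eq:derivative}
t\,\dot\pi_t+\Lie_{\pi_t^\sharp\alpha-\Eu}\,\pi_t=0.
\end{equation}

\smallskip
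\noindent\underline{Step 3: the flow}. For $t=0$ and $\eta=\alpha_e$, the pair $(v,\xi)=(\Eu_e,0)$ solves \eqref{eq:system}. Thus $\pi_0^\sharp\alpha=\Eu$, and the vector field
\[
Y_t:=\frac{\pi_t^\sharp\alpha-\Eu}{t}=\int_0^1\dot\pi_{st}^\sharp(\alpha)\,ds
\]
is smooth on all of $[0,1]\times U$. Dividing \eqref{eq:derivative} by $t$ gives $\dot\pi_t+\Lie_{Y_t}\pi_t=0$ for $t>0$, and by continuity for $t=0$.

Both $\dot\pi_t$ and $\alpha$ vanish at the points of $S$, so $Y_t$ and its first derivatives vanish there. Hence the flow $\varphi_t$ of $Y_t$ exists up to time one on an open neighborhood of $S$, and it is the identity to first order at the points of $S$. Finally,
\[
\frac{d}{dt}\varphi_t^*\pi_t=\varphi_t^*(\dot\pi_t+\Lie_{Y_t}\pi_t)=0,
\]
so $\varphi:=\varphi_1$ satisfies $\varphi^*\pi=\pi(\omega)$. No choices were made, so $\varphi$ commutes with the symmetries of $(E,\pi,\omega)$. This proves (b).

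Suppose now that $\pi^\sharp\alpha=\Eu$. Since $(m_t)_*\Eu_e=\Eu_{te}$ and $\iota_\Eu B_t=\alpha-m_t^*\alpha$, the pair $(\Eu_e,\alpha_{te})$ solves \eqref{eq:system} with $\eta=\alpha_e$, for every $t$. So $Y_t=0$ and $\varphi=\id$. This proves (c).
\end{proof}

\begin{remark}
The role of $B_t$ is visible in Step 1. Rescaling multiplies the symplectic form on $E_x$ by $t^2$, and $B_t$ restores the missing $1-t^2$. When $\pi$ is the inverse of a symplectic form $\Omega$, the path is $\pi_t^{-1}=\omega+m_t^*(\Omega-\omega)$.
\end{remark}

To state the theorem in full, we recall the terminology of \cite{CM11,FM17}. Let $\pr:T^*M\to M$ be the projection, $\theta$ the tautological 1-form, and $\omega_{\mathrm{can}}=-d\theta$.

\begin{definition}
A \emph{Poisson spray} is a vector field $\Sp$ on $T^*M$ with $\pr_*\Sp_\xi=\pi^\sharp\xi$ for all $\xi$, and $m_s^*\Sp=s\Sp$ for all $s>0$. If $\Phi^t$ denotes its flow, we set
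\[
\exp_\Sp:=\pr\circ\,\Phi^1,\qquad \Omega_\Sp:=\int_0^1(\Phi^t)^*\omega_{\mathrm{can}}\,dt.
\]
\end{definition}

One obtains a spray by lifting $\pi^\sharp\xi$ horizontally with a linear connection. Homogeneity forces any spray to vanish on the zero section, so $\exp_\Sp$ and $\Omega_\Sp$ are defined around it.

\begin{theorem1}[Detailed version]
Let $X\subset(M,\pi)$ be a Poisson transversal.
\begin{enumerate}[(a)]
\item For every closed extension $\ws$ of $\sigma$, the model $\pi(\ws)$ is Poisson around $X$. There is a Poisson diffeomorphism between neighborhoods of $X$ in $(N^*X,\pi(\ws))$ and in $(M,\pi)$ which is the identity on $X$.
\item For every Poisson spray $\Sp$, the form $\ws_\Sp:=-\Omega_\Sp|_{N^*X}$ is a closed extension of $\sigma$, and
\[
\exp_\Sp:(N^*X,\pi(\ws_\Sp))\longrightarrow(M,\pi)
\]
restricts to a Poisson diffeomorphism between neighborhoods of $X$.
\end{enumerate}
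\end{theorem1}

\begin{proof}[Proof of (a)]
Let $\psi$ be any smooth map from a neighborhood of $X$ in $E:=N^*X$ to $M$ such that
\begin{equation}\label{eq:tubular}
\psi|_X=\id,\qquad d\psi(u,\xi)=u+\pi^\sharp\xi\quad\text{on }TX\oplus N^*X.
\end{equation}
For instance, compose $\pi^\sharp$ with a Riemannian exponential map. By \eqref{eq:transversal} and the tubular neighborhood theorem, $\psi$ is a diffeomorphism between neighborhoods of $X$. By \eqref{eq:sigma}, we have $\psi^*\pi=\pi_X+\sigma^{-1}$ along $X$. So Proposition \ref{prop:main} applies to $\psi^*\pi$, with $\omega=\ws$ and $S=X$, and $\psi\circ\varphi$ is the required map.
\end{proof}

\begin{proof}[Proof of (b)]
Homogeneity of the spray means that
\begin{equation}\label{eq:homog}
\Phi^t(s\xi)=s\,\Phi^{st}(\xi).
\end{equation}
We differentiate this identity at $s=0$ and at $s=1$.

At $s=0$ we recover the formula of \cite{CM11} for the differential of the flow along the zero section: $d\Phi^t(u,\xi)=(u+t\pi^\sharp\xi,\xi)$ on $TM\oplus T^*M$. It shows that $\psi:=\exp_\Sp|_{N^*X}$ satisfies \eqref{eq:tubular}, and that along the zero section
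\[
\Omega_\Sp\big((u_1,\xi_1),(u_2,\xi_2)\big)=\xi_2(u_1)-\xi_1(u_2)+\pi(\xi_1,\xi_2).
\]
On $TX\oplus N^*X$ only the last term survives, so $\ws_\Sp$ is a closed extension of $\sigma$.

At $s=1$ we obtain a contravariant form of the Gauss lemma. Write
\[
-\Omega_\Sp=d\lambda,\qquad \lambda:=\int_0^1\theta_t\,dt,\qquad \theta_t:=(\Phi^t)^*\theta.
\]
By \eqref{eq:homog},
\begin{equation}\label{eq:radial}
(\pr\circ\,\Phi^t)_*\Eu_\xi=t\,\pi^\sharp(\Phi^t\xi).
\end{equation}
Hence $\theta_t(\Eu_\xi)=t\,\pi(\Phi^t\xi,\Phi^t\xi)=0$, and so $\iota_\Eu\lambda=0$. Again by \eqref{eq:homog}, $m_s^*\theta_t=s\,\theta_{st}$. Hence $m_s^*\lambda=\int_0^s\theta_t\,dt$, and so $\Lie_\Eu\lambda=\theta_1$. Cartan's formula now gives $\iota_\Eu d\lambda=\theta_1$. Restricting this identity and \eqref{eq:radial} to $N^*X$, we find
\[
(\iota_\Eu\ws_\Sp)_\xi=\psi^*(\Phi^1\xi),\qquad \psi_*\Eu_\xi=\pi^\sharp(\Phi^1\xi).
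\]
Together these say that $(\psi^*\pi)^\sharp(\iota_\Eu\ws_\Sp)=\Eu$. By Proposition \ref{prop:main}(c), $\psi^*\pi=\pi(\ws_\Sp)$ around $X$.
\end{proof}

\section{Application: the equivariant splitting theorem}

\begin{proof}[Proof of Theorem 2]
By Bochner's theorem \cite{Bo}, a compact group acts linearly in a suitable chart around a fixed point. So we may assume that $M$ is an invariant neighborhood of $x=0$ in a representation of $G$. Decompose this representation as $V\oplus W$, where $V$ is the image of $\pi_x^\sharp$ and $W$ is an invariant complement. Then $\pi_x$ is a nondegenerate element of $\wedge^2V$, and $\pi_x^\sharp$ maps the annihilator of $W$ onto $V$.

Condition \eqref{eq:transversal} is open, so a small invariant ball $X\subset W$ around $0$ is a Poisson transversal. It satisfies $N_xX=V$, $w_{X,x}=\pi_x$ and $\pi_{X,x}=0$. Apply Proposition \ref{prop:main} to the bundle $E=V\times X\to X$, the set $S=\{x\}$, and the constant form $\omega=\pi_x^{-1}$ pulled back from $V$. All these data are $G$-invariant, and by \eqref{eq:model} the model $\pi(\omega)$ is the product
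\[
(V,\pi_x)\times(X,\pi_X).
\]
Thus $\varphi$ is a $G$-equivariant Poisson diffeomorphism from a neighborhood of $x$ in this product to a neighborhood of $x$ in $(M,\pi)$. Linear Darboux coordinates on $V$ and linear coordinates on $W$ give the required chart.
\end{proof}

\end{document}
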